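\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Dev}{\mathbb{R}^{d\times d}_{\mathrm{sym,Tr}}}
\newcommand{\sym}[1]{(#1)_{\mathrm{sym}}}
\newcommand{\skw}[1]{(#1)_{\mathrm{skw}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\sT}{\mathsf{T}}

\title{Geodynamical two-phase flows with friction:\\ Global solutions up to the critical friction coefficient}
\author{Claude}
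\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
The strength of rock grows with the pressure. In an incompressible flow this makes the yield stress a nonlocal function of the stress, and the plastic flow rule is no longer monotone. We prove that the Stokes flow of two immiscible viscoelastoplastic fluids with Zaremba--Jaumann rate and a yield condition of Drucker--Prager type has global solutions for data of any size, if the friction coefficient lies below an explicit value. The yield stress depends on the actual pressure. The system contains no stress diffusion, no mollification and no relaxation of the yield constraint. The flow rule holds almost everywhere and the energy balance has no defect. In the periodic case the critical value is $\sqrt{d/(d-1)}$, which in the plane admits every friction angle. This value is optimal: above it, there are data without a solution on any time interval. The main tool is a new estimate for oblique reflection in infinite dimensions, which bounds the time during which elastic and plastic points can coexist in a small material volume.

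\paragraph{MSC2020:} primary 35Q86, 74C20, 76A10; secondary 35A01, 35M86, 47J20.

\section{Introduction}
This article concerns the slow flow of two immiscible viscoelastoplastic fluids whose strength depends on the pressure, as it does for rocks in the lithosphere. Let $T>0$ and $d\ge2$, and let $\Omega$ be the torus $\Td=\R^d/\mathbb Z^d$ or a bounded $C^2$-domain. In $\Omega\times(0,T)$ we consider
\begin{subequations}\label{sys}
\begin{gather}
-\Div\big(2\nu\sym{\nabla v}+S\big)+\nabla p=f-f_\Omega,\qquad \Div v=0,\label{sys:mom}\\
\overset{\triangledown}{S}+a(\varphi)S+\lambda\frac{S}{|S|}=\eta(\varphi)\sym{\nabla v},\label{sys:stress}\\
\lambda\ge0,\qquad |S|\le Y(\varphi,p+p_*),\qquad \lambda\big(Y(\varphi,p+p_*)-|S|\big)=0,\label{sys:yield}\\
\partial_t\varphi+v\cdot\nabla\varphi=0,\label{sys:phase}
\end{gather}
together with the conditions
\begin{equation}
v|_{\partial\Omega}=0,\qquad v_\Omega=0,\qquad p_\Omega=0,\qquad (S,\varphi)|_{t=0}=(S_0,\varphi_0),
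\end{equation}
\end{subequations}
where the subscript $\Omega$ denotes the mean value.

Equation \eqref{sys:mom} is the balance of forces for the velocity $v$, the pressure $p$ and the symmetric, trace-free internal stress $S$. The force $f=f(x,t,\varphi)$ may contain buoyancy. The given function $p_*(x,t)$ accounts for the confining pressure, the lithostatic pressure that balances $f_\Omega$, and a pore pressure. The variable $\varphi\in[-1,1]$ marks the two fluids. By \eqref{sys:phase} it moves with the flow, so that pure phases remain pure.

Equation \eqref{sys:stress} is a Maxwell law with elastic modulus $\eta$, relaxation rate $a$, plastic multiplier $\lambda$, and the Zaremba--Jaumann rate
\[
\overset{\triangledown}{S}=\partial_tS+v\cdot\nabla S+S\skw{\nabla v}-\skw{\nabla v}S .
\]
By \eqref{sys:yield}, plastic flow takes place only where $|S|$ equals the yield stress $Y$. The standard choice for rocks is the Drucker--Prager law
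\begin{equation}\label{DP}
Y(\varphi,p)=\sqrt2\,\big(c(\varphi)+p\sin\phi(\varphi)\big),
\end{equation}
with cohesion $c$ and friction angle $\phi$, cut off at a small positive value under tension. We call $\mu:=\sup|\partial_pY|$ the \emph{friction coefficient}.

Rheologies of this kind are the basis of the geodynamical simulations in \cite{MDM,GY}. Their analysis was begun by Eiter, Hopf and Mielke \cite{EHM} and Eiter, Hopf and Lasarzik \cite{EHL}. Cheng, Lasarzik and Thomas \cite{CLT1,CLT2} introduced a two-phase model with inertia and a diffuse interface. For the system without stress diffusion they constructed dissipative and energy-variational solutions, and in \cite{CLT2} they reached a potential that allows pure phases. These solution concepts leave room for a defect in the Zaremba--Jaumann term; see also \cite{BCMR}. For a linear relaxation law, Lions and Masmoudi \cite{LM} excluded this defect by propagating compactness along particle paths. In all these analytical works the inelastic term is the subdifferential of a convex potential that does not depend on $p$. Friction is therefore absent, although it is part of the models in \cite{MDM,GY}.

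Friction changes the nature of the problem. The plastic flow preserves volume, so it is not normal to the yield surface in the variables $(S,p)$, and monotonicity is lost. Without elasticity the equations can be linearly ill-posed, as Schaeffer \cite{Sch} showed. Spiegelman, May and Wilson \cite{SMW} observed that geodynamical solvers break down when the yield stress depends on the actual pressure, and questioned the solvability of such problems. The existence theorems known to us avoid this dependence. The pressure in the yield stress is replaced by a lithostatic or pore pressure in \cite{CM,ABLMS}, and incompressibility is replaced by a dilatancy law in \cite{CD}. The theory of pressure-dependent viscosities in \cite{MNR} does not admit a yield stress. In nonassociative elastoplasticity, Babadjian, Francfort and Mora \cite{BFM} mollify the stress that determines the elastic domain. The general result of Kunze and Monteiro Marques \cite{KMM} on state-dependent sweeping processes requires a compactness assumption, which is not available here.

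Our main result, Theorem \ref{thm:exist}, states that \eqref{sys} has a global solution for all admissible data whenever
\begin{equation}\label{crit}
\mu<\mu_\Omega:=\Big(\frac{C_\Omega+1}{2}-\frac1d\Big)^{-1/2}.
\end{equation}
Here $C_\Omega$ is the Babu\v ska--Aziz constant of $\Omega$, which equals $1$ for the torus and $d$ for a ball; see \cite{CCDL}. Theorem \ref{thm:compact} shows that solutions are strongly compact, also when a mollification of the stress is removed. Theorem \ref{thm:non} shows that on the torus existence fails for every $\mu>\mu_\Omega$. For the law \eqref{DP} with a rounded cutoff, condition \eqref{crit} admits the following friction angles. A typical value for rock is $30^\circ$.
\begin{center}
\begin{tabular}{c|cccc}
$\Omega$ & $\mathbb T^2$ & $\mathbb T^3$ & disk & ball in $\R^3$\\ \hline
$\mu_\Omega$ & $\sqrt2$ & $\sqrt{3/2}$ & $1$ & $\sqrt{3/5}$\\
$\phi$ less than & $90^\circ$ & $60^\circ$ & $45^\circ$ & $33.2^\circ$
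\end{tabular}
\end{center}

We describe the idea in the periodic case. Up to smoother terms, $p=\mathcal R:S$ with $\mathcal R=\nabla^2\Delta^{-1}$. Along particle paths, the distance $g=Y-|S|$ to the yield surface satisfies
\[
\dot g=\lambda-b\,\mathcal R:(\lambda N)+\dots,\qquad g\ge0,\quad\lambda\ge0,\quad\lambda g=0,
\]
where $b=\partial_pY$ and $N=S/|S|$. Under \eqref{crit} the operator acting on $\lambda$ is coercive, which bounds $\lambda$. It is not symmetric, so $g$ is reflected obliquely at the cone of nonnegative functions, and the usual contraction estimate fails. The operator becomes symmetric if $b$ and $N$ are frozen on a small material cube. The error is the product of the oscillations of $S$ and of $\lambda$. This is not a higher-order term, because $\lambda$ jumps between elastic and plastic points, however close their stresses are. The key observation, in Lemma \ref{lem:key}, is that such mixed states cannot last long. We measure their duration by a family of Lyapunov functionals, one for each ratio of plastic to elastic volume.

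The functionals are modeled on Peetre's $K$-functional \cite{BL}. We also use the higher integrability argument of Meyers \cite{Mey}, the commutation lemma of Tartar \cite{Tar}, and the Lagrangian point of view of \cite{LM}.

Unlike \cite{CLT1,CLT2}, and like \cite{MDM,GY}, we neglect inertia, capillarity and the diffusion of the phases. We keep the Stokes viscosity of \cite{EHM,CLT2} and take it constant. All other material parameters may have arbitrary contrast. We do not prove uniqueness, and we do not claim that \eqref{crit} is optimal in bounded domains.

Section \ref{sec:prelim} contains the assumptions and some known tools. In Section \ref{sec:sol} we define solutions and derive uniform estimates. Section \ref{sec:reg} treats a system in which the stress is mollified at a scale $\alpha>0$. In Section \ref{sec:limit} we pass to the limit $\alpha\searrow0$. Section \ref{sec:non} proves nonexistence above the critical friction coefficient.

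\section{Notation, assumptions and preliminaries}\label{sec:prelim}
\subsection{Notation and general assumptions}
We write $\Dev$ for the symmetric, trace-free matrices, with the product $A:B=A_{ij}B_{ij}$ and the associated norm. We set $(\nabla v)_{ij}=\partial_jv_i$ and $D_tu=\partial_tu+\partial_j(v_ju)$. The phrase ``for all $q$'' means for all finite $q\ge2$, with constants that may depend on $q$. The following assumptions hold throughout.

\begin{assump}[on the domain]
Either $\Omega=\Td$, or $\Omega$ is a bounded $C^2$-domain. In the second case we rescale so that $\bar\Omega\subset(0,1)^d$, and extend functions on $\Omega$ by zero to $\Td$. In the first case, $W_0^{1,q}(\Omega)$ denotes the functions in $W^{1,q}$ with mean zero.
\end{assump}
The number $C_\Omega$ is the least constant such that every $\zeta\in L^2(\Omega)$ with $\zeta_\Omega=0$ is the divergence of some $w\in W_0^{1,2}(\Omega)$ with $\|\nabla w\|_{L^2}^2\le C_\Omega\|\zeta\|_{L^2}^2$. It is invariant under scaling, and $C_\Omega\ge1=C_{\Td}$. Hence $\mu_\Omega\le\mu_{\Td}=\sqrt{d/(d-1)}$.

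\begin{assump}[on the yield stress]
The function $Y\in C^1([-1,1]\times\R)$ satisfies $Y\ge Y_0>0$. Its derivative $\partial_pY$ is Lipschitz continuous, and $\mu=\sup|\partial_pY|<\infty$.
\end{assump}

\begin{assump}[on the material parameters and the loading]
The viscosity $\nu>0$ is constant. The functions $\eta>0$ and $a\ge0$ are Lipschitz continuous on $[-1,1]$. Moreover, $f\in C^1(\bar\Omega\times[0,T]\times[-1,1];\R^d)$ and $p_*\in C^2(\bar\Omega\times[0,T])$.
\end{assump}

We fix a smooth function $\psi$ on $\Dev$ with $|\nabla\psi|\le1$ such that $\psi(S)=|S|$ for $|S|\ge Y_0$ and $\psi(S)<Y_0$ otherwise. We abbreviate
\begin{equation}\label{abbr}
\begin{gathered}
\pi=p+p_*,\qquad g=Y(\varphi,\pi)-\psi(S),\qquad b=\partial_pY(\varphi,\pi),\qquad N=\nabla\psi(S),\\
F=\eta(\varphi)\sym{\nabla v}-a(\varphi)S-S\skw{\nabla v}+\skw{\nabla v}S .
\end{gathered}
\end{equation}
Then $|b|\le\mu$ and $|N|\le1$, and \eqref{sys:stress}--\eqref{sys:yield} are equivalent to
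\begin{equation}\label{flowrule}
D_tS=F-\lambda N,\qquad g\ge0,\qquad\lambda\ge0,\qquad\lambda g=0 .
\end{equation}
Note that $|N|=1$ wherever $\lambda>0$.

\subsection{Flows, the Stokes system and commutators}
The first part of the next lemma is due to DiPerna and Lions \cite{DL}. The second is the compactness theorem of Crippa and De Lellis \cite{CDL}, applied forward and backward in time.

\begin{lem}\label{lem:flow}
Let $v\in L^\infty(0,T;W^{1,q}(\Td))$ for all $q$, with $\Div v=0$.
\begin{enumerate}
\item The field $v$ has a flow of measure-preserving, a.e.\ invertible maps $X_t$. For $u,w\in L^\infty(0,T;L^s)$ with $s>1$, the equation $D_tu=w$ holds in distributions if and only if $\partial_t(u\circ X_t)=w\circ X_t$.
\item If $v$ varies in a bounded subset of these spaces, then the maps $X_t$ and $X_t^{-1}$, $t\in[0,T]$, form a precompact set for convergence in measure.
\end{enumerate}
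\end{lem}
By density of continuous functions, all compositions of these maps with the elements of a precompact subset of $L^s$, $s<\infty$, again form a precompact subset of $L^s$.

For $1<q<\infty$, the Stokes problem
\begin{equation}\label{stokes}
-\nu\Delta w+\nabla\varpi=\Div\Sigma,\qquad\Div w=\zeta-\zeta_\Omega,\qquad w\in W_0^{1,q}(\Omega),\quad\varpi_\Omega=0,
\end{equation}
is uniquely solvable. The map $(\Sigma,\zeta)\mapsto(\nabla w,\varpi)$ is bounded in $L^q(\Omega)$ and in $W^{1,q}(\Omega)$; see \cite{AG}. For $\zeta=0$ we write $\varpi=\mathcal P\Sigma$.

\begin{lem}\label{lem:pressure}
If $\Sigma\in L^2(\Omega;\Dev)$, then $\|\mathcal P\Sigma\|_{L^2}\le\mu_\Omega^{-1}\|\Sigma\|_{L^2}$.
\end{lem}
\begin{proof}
The field $\Xi=2\nu\sym{\nabla w}+\Sigma$ has values in $\Dev$ and is orthogonal to $\sym{\nabla w}$ in $L^2$. Thus $\|\Xi\|_{L^2}\le\|\Sigma\|_{L^2}$. Choose $z\in W^{1,2}_0$ with $\Div z=\varpi$ and $\|\nabla z\|_{L^2}^2\le C_\Omega\|\varpi\|_{L^2}^2$. The trace-free part $Z$ of $\sym{\nabla z}$ satisfies
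\[
\|Z\|_{L^2}^2=\tfrac12\|\nabla z\|_{L^2}^2+\big(\tfrac12-\tfrac1d\big)\|\varpi\|_{L^2}^2\le\mu_\Omega^{-2}\|\varpi\|_{L^2}^2 .
\]
Testing \eqref{stokes} with $z$ gives $\|\varpi\|_{L^2}^2=\int_\Omega\Xi:Z\dd x$, and the claim follows.
\end{proof}

On $\Td$ let $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ and $J_\alpha=(1-\alpha^2\Delta)^{-1}$ for $\alpha\in[0,1]$. By a \emph{multiplier} we mean a product of at most three of the operators $\mathrm{Id}$, $\mathcal R_{ij}$, $J_\alpha$ and $\alpha\partial_iJ_\alpha$. Uniformly in $\alpha$, multipliers are bounded on $L^q$ for $1<q<\infty$, and the gradients of their symbols are $O(|\xi|^{-1})$. For $\Omega=\Td$ and $\zeta=0$, the solution of \eqref{stokes} is given by $\varpi=\mathcal R:\Sigma$ and $\nabla w=\mathcal G\Sigma$, where $\mathcal G$ is a quadratic polynomial in the $\mathcal R_{ij}$. We set
\[
R=J_\alpha\mathcal R,\qquad G=J_\alpha\mathcal G .
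\]

\begin{lem}\label{lem:comm}
Let $v\in W^{1,q}(\Td)$ for all $q$, with $\Div v=0$. Then $[v\cdot\nabla,J_\alpha]$ and $[v\cdot\nabla,R_{ij}]$ are fixed linear combinations of operators $u\mapsto\sT_1(\partial_kv_l\,\sT_2u)$ with multipliers $\sT_1,\sT_2$.
\end{lem}
\begin{proof}
By density it suffices to consider smooth functions. From $[\Delta,v\cdot\nabla]u=2\Div(\sym{\nabla v}\nabla u)$ we get
\[
[v\cdot\nabla,J_\alpha]u=-2\alpha^2J_\alpha\Div\big(\sym{\nabla v}\nabla J_\alpha u\big).
\]
On vector fields, $\mathcal R$ is the projection onto gradients. If $z$ is a gradient, then so is $v\cdot\nabla z+(\nabla v)^\top z$. If $z$ is solenoidal, then so is $v\cdot\nabla z-(\nabla v)z$. Hence
\[
[v\cdot\nabla,\mathcal R]u=-(\mathrm{Id}-\mathcal R)\big((\nabla v)^\top\mathcal Ru\big)-\mathcal R\big((\nabla v)(\mathrm{Id}-\mathcal R)u\big).
\]
The product rule for commutators finishes the proof.
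\end{proof}

\section{Solutions and their properties}\label{sec:sol}
\subsection{The notion of solution}
Let $\tilde f=1_\Omega(f-f_\Omega)$, and let $\Phi=\nabla\Delta^{-1}\tilde f$ on $\Td$. For $\alpha\in[0,1]$, the \emph{system with parameter $\alpha$} is \eqref{sys} with \eqref{sys:mom} replaced by
\begin{equation}\label{mom-alpha}
-\nu\Delta v+\nabla p=\Div\Sigma,\qquad\Div v=0,\qquad\Sigma:=J_\alpha S+\Phi .
\end{equation}
For $\alpha=0$ this is the original system.

\begin{defi}[Admissible data and solutions]\label{def:sol}
A pair $(S_0,\varphi_0)$ is \emph{admissible} if $S_0\in L^q(\Omega;\Dev)$ for all $q$, $\varphi_0:\Omega\to[-1,1]$ is measurable, and $|S_0|\le Y(\varphi_0,p_0+p_*(0))$ a.e. Here $p_0$ is the pressure that \eqref{mom-alpha} assigns to the pair at $t=0$.

A tuple $(v,p,S,\varphi,\lambda)$ is a \emph{solution} with these data if the following holds.
\begin{enumerate}
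\item For all $q$ we have $v\in C([0,T];W_0^{1,q}(\Omega))$ and $p,S,\varphi\in C([0,T];L^q(\Omega))$. Moreover, $\lambda\in L^\infty(0,T;L^2(\Omega))$, $S$ has values in $\Dev$, $p_\Omega=0$, and $(S,\varphi)(0)=(S_0,\varphi_0)$.
\item Equation \eqref{mom-alpha} holds in distributions on $\Omega$ for every $t$.
\item The equations $D_tS=F-\lambda N$ and $D_t\varphi=0$ hold in distributions on $\Td\times(0,T)$, and \eqref{sys:yield} holds a.e.\ in $\Omega\times(0,T)$.
\end{enumerate}
\end{defi}

\begin{remark}[Energy balance and semiflow property]\label{rem:energy}
By Lemma \ref{lem:flow}, the flow rule \eqref{flowrule} holds as an ordinary differential equation along almost every particle path. Multiply it by $S/\eta(\varphi)$ and test \eqref{sys:mom} with $v$. This shows that every solution with $\alpha=0$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\frac{|S|^2}{2\eta}\dd x+\int_\Omega2\nu|\sym{\nabla v}|^2+\frac{a|S|^2+\lambda Y}{\eta}\dd x=\int_\Omega f\cdot v\dd x .
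\]
The state of a solution at any time is admissible at that time, and solutions can be restricted and concatenated.
\end{remark}

\subsection{Uniform estimates}
\begin{prop}\label{prop:est}
Let $\mu<\mu_\Omega$. There is $r_1\in(2,4)$ such that the following holds for every family of solutions with $\alpha\in[0,1]$ whose data $S_0$ are bounded in $L^q$ for all $q$.
\begin{enumerate}
\item The functions $S,\nabla v,\pi,F$ are bounded in $L^\infty(0,T;L^q)$ for all $q$. The functions $\lambda,D_tS,D_t\pi$ are bounded in $L^\infty(0,T;L^{r_1})$.
\item Write $\pi=R:S+\pi'$ and $\nabla v=GS+V'$ in $\Omega$. For a.e.\ $t$, the functions $\pi'(t)$ and $V'(t)$ lie in a fixed compact subset of $L^q(\Omega)$ for all $q$, and $D_t\pi'(t)$ lies in a fixed compact subset of $L^s(\Omega)$ for each $s<r_1$.
\end{enumerate}
\end{prop}
\begin{proof}
We write $O(1)$ for terms that are bounded in $L^\infty(0,T;L^q)$ for all $q$.

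\textbf{Step 1: Bounds for $S$ and $v$.} Along particle paths, $\frac{\mathrm d}{\mathrm dt}|S|\le C|\nabla v|$. By \eqref{mom-alpha}, $\|\nabla v\|_{L^q}+\|p\|_{L^q}\le C(1+\|S\|_{L^q})$. Gronwall's inequality shows that $S$, $\nabla v$, $\pi$ and $F$ are $O(1)$. In particular $v$ is bounded, and hence so is $D_t\tilde f$. We have $\partial_kD_t\Phi=D_t\partial_k\Phi+\partial_kv\cdot\nabla\Phi$ and $\partial_k\Phi_{ij}=\mathcal R_{jk}\tilde f_i$. By Lemma \ref{lem:comm}, both $\Phi$ and $D_t\Phi$ are therefore bounded in $L^\infty(0,T;W^{1,q})$, and
\begin{equation}\label{DtSigma}
D_t\Sigma=-J_\alpha(\lambda N)+O(1).
\end{equation}

\textbf{Step 2: The material derivative of the pressure.} Let $\zeta\in C^\infty(\Td)$, and let $(w,\varpi)$ solve \eqref{stokes} with data $(0,\zeta)$. Then $\int_\Omega\zeta\,\mathcal P\Xi\dd x=\int_\Omega\Xi:\nabla w\dd x$ for every $\Xi\in L^2$. Since the flow leaves $\Omega$ invariant, we obtain
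\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega p\zeta\dd x-\int_\Omega p\,v\cdot\nabla\zeta+\zeta\,\mathcal PD_t\Sigma\dd x=\int_\Omega\Sigma:(v\cdot\nabla)\nabla w-p\,v\cdot\nabla\zeta\dd x .
\]
The fields $\Xi_v=\nu\nabla v+\Sigma-p\mathbb I$ and $\Xi_w=\nu\nabla w-\varpi\mathbb I$ have solenoidal rows, and hence so has $v\cdot\nabla\Xi_w-\Xi_w(\nabla v)^\top$. Test the divergence of $\Xi_v$ with $v\cdot\nabla w$ and the divergence of the last field with $v$. The right-hand side above then becomes
\[
-\int_\Omega\Xi_v:(\nabla w\nabla v)+\nabla v:\big(\Xi_w(\nabla v)^\top\big)\dd x .
\]
By Step 1, this is at most $C\|\zeta\|_{L^{q/(q-1)}}$ in absolute value, for all $q$. With \eqref{DtSigma} we conclude that
\begin{equation}\label{Dtp}
D_t\pi=-\mathcal PJ_\alpha(\lambda N)+O(1).
\end{equation}

\textbf{Step 3: The bound for $\lambda$.} By \eqref{Dtp}, $g$ is absolutely continuous along almost every path. Its derivative $bD_t\pi-N:F+\lambda$ vanishes a.e.\ on $\{g=0\}$, which contains $\{\lambda>0\}$. Thus
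\[
\lambda=1_{\{\lambda>0\}}\,b\,\mathcal PJ_\alpha(\lambda N)+O(1).
\]
At a fixed time, the linear map $u\mapsto1_{\{\lambda>0\}}b\,\mathcal PJ_\alpha(uN)$ has norm at most $\mu/\mu_\Omega<1$ on $L^2$ by Lemma \ref{lem:pressure}, and it is uniformly bounded on $L^4$. By the Riesz--Thorin theorem it is a uniform contraction on $L^{r_1}$ for some $r_1\in(2,4)$. The Neumann series proves the first assertion.

\textbf{Step 4: The remainders.} We have $\pi'=p_*+\operatorname{Tr}\Phi+p_{\mathrm h}$, where $p_{\mathrm h}=p-\mathcal R:\Sigma$ is harmonic in $\Omega$. The function $p_{\mathrm h}$ is $O(1)$, and $D_tp_{\mathrm h}$ is bounded in $L^\infty(0,T;L^{r_1})$. The derivative $\partial_tp_{\mathrm h}=D_tp_{\mathrm h}-v\cdot\nabla p_{\mathrm h}$ is also harmonic. Interior estimates therefore bound $\pi'$ and $D_t\pi'$ in $L^\infty(0,T;W^{1,q}_{\mathrm{loc}}(\Omega))$. The same holds for $V'$, because $V'-\mathcal G\Phi$ is $O(1)$ and is the gradient of a solution of the homogeneous Stokes system in $\Omega$. Rellich's theorem and the global bounds give the second assertion.
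\end{proof}

\section{Existence of solutions for the system with $\alpha>0$}\label{sec:reg}
\begin{theorem}\label{thm:reg}
Let $\mu<\mu_\Omega$ and $\alpha\in(0,1]$. The system with parameter $\alpha$ has a solution for all admissible data.
\end{theorem}
\begin{proof}
We apply Schauder's theorem. Fix $q>d$. Let $\mathcal C$ be the set of all $(v,p)\in C([0,T];C^1(\bar\Omega)\times C(\bar\Omega))$ with $v(t)\in W^{1,q}_0$, $\Div v=0$, $p(0)=p_0$ and, for a.e.\ $t$,
\[
\|v(t)\|_{W^{2,q}}+\|p(t)\|_{W^{1,q}}\le L_1e^{L_1t},\qquad\|\partial_tp(t)\|_{L^2}\le L_2,\qquad\|\partial_tv(t)\|_{L^2}\le L_3 .
\]
This set is convex and compact. It is nonempty if $L_1$ is large.

\textbf{Step 1: Definition of the map.} Given $(v,p)\in\mathcal C$, put $\varphi=\varphi_0\circ X_t^{-1}$. Along almost every path, the radius $Y(\varphi,\pi)\ge Y_0$ is absolutely continuous and $F$ is affine in $S$ with bounded coefficients. So \eqref{flowrule} is a sweeping process for a moving ball with a Lipschitz perturbation. By \cite{ET} it has a unique absolutely continuous solution starting at $S_0$. Any two solutions of such processes satisfy
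\begin{equation}\label{stab}
\frac12\frac{\mathrm d}{\mathrm dt}|S_1-S_2|^2\le(F_1-F_2):(S_1-S_2)+(\lambda_1+\lambda_2)|Y_1-Y_2| .
\end{equation}
As in Step 3 above, $\lambda=1_{\{\lambda>0\}}(N:F-bD_t\pi)$. Hence
\begin{equation}\label{rate}
\lambda\le|F|+\mu|D_t\pi|,\qquad|D_tS|\le2|F|+\mu|D_t\pi|,\qquad D_t|S|\le C|\nabla v| .
\end{equation}
By \eqref{stab} and \eqref{rate}, the solution depends continuously on the data of the path, so $S$ is measurable. Let $(\tilde v,\tilde p)$ solve \eqref{mom-alpha} for this pair $(S,\varphi)$.

\textbf{Step 2: Invariance of $\mathcal C$.} By \eqref{rate}, $\|S(t)\|_{L^q}\le Ce^{L_1t}$ with $C$ independent of $L_1$. Since $J_\alpha$ is smoothing, $(\tilde v,\tilde p)$ satisfies the first bound if $L_1$ is large. Next,
\[
\partial_t\Sigma=J_\alpha D_tS-J_\alpha\partial_j(v_jS)+\partial_t\Phi ,
\]
and the last two terms are bounded in $L^2$ by $C(\alpha,L_1)$. Lemma \ref{lem:pressure} and \eqref{rate} give
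\[
\|\partial_t\tilde p\|_{L^2}\le\frac{\mu}{\mu_\Omega}L_2+C(\alpha,L_1),\qquad\|\partial_t\tilde v\|_{L^2}\le C(\alpha,L_1,L_2).
\]
We choose $L_2$ and then $L_3$ large. Also $\tilde p(0)=p_0$, so $(\tilde v,\tilde p)\in\mathcal C$.

\textbf{Step 3: Continuity.} If a sequence converges in $\mathcal C$, then $X_t$, $X_t^{-1}$, $\nabla v\circ X_t$ and $\pi\circ X_t$ converge uniformly. We apply \eqref{stab} to paths with the same starting point and use the $L^2$-bound for $\lambda$ in \eqref{rate}. By Gronwall's inequality, $S\circ X_t$ converges in $C([0,T];L^2)$. So do $S$ and $\varphi$, and hence $\tilde v$ and $\tilde p$. By compactness, $(\tilde v,\tilde p)$ converges in $\mathcal C$.

The map therefore has a fixed point, and this is a solution.
\end{proof}

\section{Limit passage $\alpha\searrow0$ and existence of solutions for system \eqref{sys}}\label{sec:limit}
\subsection{An estimate for oblique reflection}
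Let $U$ be a probability space. We write $\mean u$ for the mean, $u^\circ=u-\mean u$ for the oscillation and $\|u\|_q$ for the norm in $L^q(U)$. Let $r>2$, $\kappa\in(0,1)$, $C_0\ge1$ and $\sigma>0$, and set
\[
\vartheta=1-\frac2r,\qquad\|u\|_*=\|u\|_2+\sigma^\vartheta\|u\|_r .
\]

\begin{lem}[Key estimate]\label{lem:key}
Let $I=[t_0,t_1]$ and $0\le\omega\in L^1(I)$. For $t\in I$, let $Q(t)$ and $\tilde Q(t)$ be linear operators of norm at most $\kappa$ on both $L^2(U)$ and $L^r(U)$, which vanish on constants and whose values have mean zero. Assume that $Q(t)$ is self-adjoint, and that for $s<t$
\begin{equation}\label{H1}
\|(Q-\tilde Q)u\|_2\le C_0\sigma^\vartheta\|u\|_r,\qquad\|(Q(t)-Q(s))u\|_2\le\|u\|_*\int_s^t\omega .
\end{equation}
Let $g\in W^{1,1}(I;L^r)$ and $\lambda,h\in L^1(I;L^r)$ satisfy
\begin{gather}
g\ge0,\qquad\lambda\ge0,\qquad\lambda g=0,\qquad\dot g^\circ=\lambda^\circ-\tilde Q\lambda+h,\label{H2}\\
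\|g^\circ\|_*\le C_0\sigma,\qquad\|h\|_*\le\omega\sigma,\qquad\mean\lambda+|\mean{\dot g}|\le\omega .\label{H3}
\end{gather}
Then, with a constant $C=C(r,\kappa,C_0)$,
\begin{equation}\label{key}
\sup_{t\in I}\Big\|\int_{t_0}^t\lambda^\circ\Big\|_2+\sigma^\vartheta\int_I\|\lambda^\circ\|_r\le C\Big(\|g^\circ(t_0)\|_2+\sigma\int_I\omega\Big).
\end{equation}
\end{lem}
\begin{proof}
Let $A=\mean\lambda$ be the mean plastic rate, and let $B=\max\{-\mean{\dot g},0\}$ be the mean rate at which the elastic points approach the yield surface. Define
\[
\Theta=\big(\sigma(A+B)\big)^\vartheta(AB)^{(1-\vartheta)/2},\qquad H=\|g^\circ(t_0)\|_2+\int_I(\Theta+\omega\sigma).
\]
The number $H$ is finite, since $\Theta\le\sigma^\vartheta\omega$.

\textbf{Step 1: Estimates at a fixed time.} Since $\dot g=0$ a.e.\ on $\{g=0\}$, we have
\[
0=\mean{\lambda\dot g}=A\mean{\dot g}+\mean{\lambda^\circ(\lambda^\circ-\tilde Q\lambda^\circ+h)} .
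\]
Thus $(1-\kappa)\|\lambda^\circ\|_2^2\le AB+\|\lambda^\circ\|_2\|h\|_2$, and so
\begin{equation}\label{L2}
\|\lambda^\circ\|_2+\|\dot g^\circ\|_2\le C\big(\sqrt{AB}+\omega\sigma\big).
\end{equation}
Let $\chi=1_{\{\lambda>0\}}$ and $\ell=A-\mean{\dot g}$. Then $|\ell|\le\omega$, and $\ell=A+B$ if $B>0$. The identity $\chi\dot g=0$ reads $\lambda=\chi(\ell+\tilde Q\lambda-h)$. It gives, first,
\[
\|\ell\chi^\circ\|_2\le2\|\lambda^\circ\|_2+\|h\|_2 .
\]
Second, $\lambda'=\lambda-\ell\mean\chi$ solves $\lambda'=\ell\chi^\circ+\chi(\tilde Q\lambda'-h)$, so that
\[
\|\lambda^\circ\|_r\le2\|\lambda'\|_r\le C\big(\|\ell\chi^\circ\|_r+\|h\|_r\big)\le C\big(|\ell|^\vartheta\|\ell\chi^\circ\|_2^{1-\vartheta}+\|h\|_r\big).
\]
Together with \eqref{L2} this yields
\begin{equation}\label{Lr}
\sigma^\vartheta\|\lambda^\circ\|_r\le C(\Theta+\omega\sigma).
\end{equation}
With the self-adjoint operator $M=\mathrm{Id}-Q$ and with $\tilde h=h+(Q-\tilde Q)\lambda^\circ$, we arrive at
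\begin{equation}\label{symm}
\dot g^\circ=M\lambda^\circ+\tilde h,\qquad\|\tilde h\|_2\le C(\Theta+\omega\sigma).
\end{equation}

\textbf{Step 2: A family of functionals.} The operators $M^{\pm1}$ are uniformly bounded on $L^2$ and $L^r$, fix constants and preserve means. The norm $|u|_t=\mean{u\,M(t)^{-1}u}^{1/2}$ is uniformly equivalent to $\|u\|_2$. By \eqref{H1} and the resolvent identity,
\begin{equation}\label{metric}
\|(M(t)^{-1}-M(s)^{-1})u\|_2+\big||u|_t-|u|_s\big|\le C\|u\|_*\Big|\int_s^t\omega\Big| .
\end{equation}
For $\tau>0$ define
\begin{equation}\label{K}
K_\tau(t)=\min\big\{|g(t)-c-w|_t+\tau\mean w:\ c\in\R,\ w\in L^2(U),\ w\ge0\big\}.
\end{equation}
The minimum is attained, because the functional is convex, continuous and coercive on the admissible set. Clearly $0\le K_\tau\le\min\{|g^\circ|_t,\tau\mean g\}$.

Let $(c,w)$ be a minimizer, $u=g-c-w$ and $\rho=|u|_t$. We claim that
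\begin{equation}\label{minim}
\mean u=0,\qquad\|u\|_*\le C\sigma,\qquad\text{and}\qquad c\ge\rho/\tau\ \text{ if }\rho>0 .
\end{equation}
We may assume $\rho>0$. Varying $c$ gives $\mean u=0$. Varying $w$ shows that $z=\tau\rho-M^{-1}u$ satisfies $z\ge0$ and $zw=0$. Hence
\[
0\le\mean{zg}=\mean{zu}+c\mean z=-\rho^2+c\tau\rho ,
\]
which is the last assertion. Moreover, $Mz=\tau\rho-u$ means that $z-w=Qz+\tau\rho+c-g$, and therefore
\[
z=(Qz+\tau\rho+c-g)_+ .
\]
The right-hand side is a contraction in $z$ on both $L^2$ and $L^r$. If $g$ is replaced by $\mean g$, its fixed point is a constant $z_0$. Thus $\|z-z_0\|_*\le(1-\kappa)^{-1}\|g^\circ\|_*$. Since $u=-Mz^\circ$, the claim follows.

\textbf{Step 3: Decay of the functionals.} Let $(c,w)$ be a minimizer at time $s$, with $u$ and $\rho$ as above. We use $(c+\mean{g(t)-g(s)},w)$ as a competitor at time $t$. By \eqref{metric} and \eqref{minim},
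\begin{equation}\label{compet}
K_\tau(t)-K_\tau(s)\le|u+g^\circ(t)-g^\circ(s)|_s-|u|_s+C\sigma\Big|\int_s^t\omega\Big|\qquad\text{for all }s,t\in I .
\end{equation}
In particular, $K_\tau$ is absolutely continuous. We show that for a.e.\ time $s$
\begin{equation}\label{decay}
\dot K_\tau+\min\{A/\tau,\tau B\}\le C(\Theta+\omega\sigma),
\end{equation}
with $C$ independent of $\tau$. There are three cases.

If $AB=0$, then \eqref{decay} follows from \eqref{compet} and \eqref{L2}.

If $AB>0$ and $\rho>0$, then \eqref{compet} and \eqref{symm} give $\dot K_\tau\le\rho^{-1}\mean{u\lambda}+C(\Theta+\omega\sigma)$. Since $\lambda g=0$, we get from \eqref{minim} that
\[
\mean{u\lambda}=-\mean{(c+w)\lambda}\le-cA\le-\rho A/\tau .
\]

If $AB>0$ and $\rho=0$, then $g=c+w$. As $A>0$, the function $g$ vanishes on a set of positive measure, so $c\le0$. Hence $K_\tau=\tau(\mean g-c)\ge\tau\mean g$ at time $s$. The opposite inequality holds at all times. Therefore $\dot K_\tau=\tau\mean{\dot g}=-\tau B$.

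This proves \eqref{decay}. Inequality \eqref{compet} also holds for $|g^\circ(t)|_t$ in place of $K_\tau(t)$, with $u=g^\circ(s)$. Since $\mean{g^\circ\lambda}=-\mean gA\le0$, it gives $\frac{\mathrm d}{\mathrm dt}|g^\circ|_t\le C(\Theta+\omega\sigma)$ a.e. Integrating both estimates, we obtain
\begin{equation}\label{weaktype}
\sup_I\|g^\circ\|_2+\sup_{\tau>0}\int_I\min\{A/\tau,\tau B\}\le CH .
\end{equation}

\textbf{Step 4: Summation over $\tau$.} Let $\Lambda\ge1$. If $\sqrt{AB}\le\Lambda\sigma(A+B)$, then $\Theta\le\Lambda\omega\sigma$. Otherwise put $\tau=\sqrt{A/B}$ and choose $i\in\mathbb Z$ with $2^i\le\tau<2^{i+1}$. Then
\[
2^{|i|-1}\le\tau+\tau^{-1}\le\min\big\{3\cdot2^{|i|},(\Lambda\sigma)^{-1}\big\},\qquad\sqrt{AB}\le2\min\{2^{-i}A,2^iB\},
\]
and $\Theta=(\sigma(\tau+\tau^{-1}))^\vartheta\sqrt{AB}$. In both cases,
\[
\Theta\le\Lambda\omega\sigma+6\sum_{i:\ 2^{|i|}\sigma\le2/\Lambda}(2^{|i|}\sigma)^\vartheta\min\{2^{-i}A,2^iB\} .
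\]
The weights form two geometric series with total sum at most $C\Lambda^{-\vartheta}$. By \eqref{weaktype},
\[
\int_I\Theta\le\Lambda\sigma\int_I\omega+C\Lambda^{-\vartheta}H .
\]
For $\Lambda$ large, it follows that $H$ is bounded by the right-hand side of \eqref{key}.

By \eqref{Lr}, the second term on the left of \eqref{key} is at most $CH$. For the first term we write $\lambda^\circ=M^{-1}\dot g^\circ-M^{-1}\tilde h$. By \eqref{metric}, the function $M^{-1}g^\circ$ is absolutely continuous in $L^2$, and its derivative differs from $M^{-1}\dot g^\circ$ by at most $C\omega\sigma$. So \eqref{symm} and \eqref{weaktype} bound the first term by $CH$ as well.
\end{proof}

\subsection{Localization on material cubes}
Consider a sequence of parameters $\alpha_n$ and a sequence of velocities that is bounded as in Lemma \ref{lem:flow}, with flows $X^n_t$. We work in Lagrangian variables. Thus a multiplier $\sT$ now stands for the conjugated operator $u\mapsto\big(\sT(u\circ(X_t^n)^{-1})\big)\circ X_t^n$, with $\alpha=\alpha_n$. It depends on $n$ and $t$, and has the same $L^q$-norms as before.

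For $k\in\mathbb N$ we divide $\Td$ into dyadic cubes $U$ of side $2^{-k}$. Let $P_k$ be the orthogonal projection that subtracts from a function its mean on each of these cubes. Given an integer $m=m(k)>k$, we set
\[
E_U=1_UP_m,\qquad\sT_U=E_U\sT E_U .
\]

\begin{lem}\label{lem:loc}
The integers $m(k)$ can be chosen such that the following holds for every multiplier $\sT$.
\begin{enumerate}
\item For $1<s<s_1<\infty$ there are $C,\theta>0$ such that $\|1_{\Td\setminus U}\sT E_U\|_{L^{s_1}\to L^s}\le Ce^{-\theta k^2}$ for all $k,U,n,t$.
\item If $(u_n)$ is bounded in $L^{s_1}(\Td\times(0,T))$ with $s_1>2$, then along a subsequence
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\Big\|P_k\sT u_n-\sum_U\sT_Uu_n\Big\|_{L^s(\Td\times(0,T))}=0\qquad\text{for }1\le s<s_1 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Fix $k$ and $U$. By Lemma \ref{lem:flow}, the functions $\chi=1_U\circ(X_t^n)^{-1}$ form a precompact subset of $L^4$. Uniformly bounded Fourier symbols map a precompact subset of $L^2$ into a precompact set. Hence the functions $\sT1_U$, for all $n$ and $t$, form a precompact subset of $L^2$.

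The same is true of the functions $[1_U,\sT^*]u$ with $|u|\le1$. Indeed, in Eulerian variables we approximate the functions $\chi$ in $L^4$ by finitely many trigonometric polynomials. The commutator of a multiplier with such a polynomial is bounded from $L^2$ to $W^{1,2}$, uniformly in $\alpha$.

As $m\to\infty$, the operators $P_m$ tend to zero uniformly on compact sets. We also have $1_{\Td\setminus U}\sT E_U=1_{\Td\setminus U}[\sT,1_U]P_m$. By duality we can therefore choose $m(k)$ such that
\begin{equation}\label{choice}
\|P_m\sT(\mathrm{Id}-P_k)\|_{L^2\to L^2}+\|1_{\Td\setminus U}\sT E_U\|_{L^2\to L^1}\le e^{-k^2}
\end{equation}
for all $\sT,U,n,t$. Interpolation with the $L^q$-bounds proves the first assertion.

For the second, pass to a subsequence along which $\beta_k=\lim_n\|P_ku_n\|^2_{L^2(\Td\times(0,T))}$ exists for all $k$, and likewise for $\sT u_n$. The sequence $(\beta_k)$ is nonincreasing, so
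\[
\lim_{n\to\infty}\|(P_k-P_m)u_n\|_{L^2}^2=\beta_k-\beta_{m(k)}\to0\qquad\text{as }k\to\infty .
\]
Write $\approx$ for equality up to terms that vanish in $L^1$ as $n\to\infty$ and then $k\to\infty$. Using the last property and \eqref{choice} in turn, we find
\[
P_k\sT u_n\approx P_m\sT u_n\approx P_m\sT P_ku_n\approx P_m\sT P_mu_n=\sum_UP_m\sT E_Uu_n\approx\sum_U\sT_Uu_n .
\]
Both ends are bounded in $L^{s_1}$, and the claim follows by interpolation.
\end{proof}

\subsection{Strong compactness and existence}
\begin{theorem}[Strong compactness]\label{thm:compact}
Let $\mu<\mu_\Omega$. Let $(v_n,p_n,S_n,\varphi_n,\lambda_n)$ be solutions with parameters $\alpha_n\to0$, where $\alpha_n=0$ is allowed. Assume that their data converge to $(S_0,\varphi_0)$ in $L^q$ for all $q$. Then, along a subsequence,
\[
(\nabla v_n,p_n,S_n,\varphi_n)\to(\nabla v,p,S,\varphi)\ \text{ in }C([0,T];L^q)\text{ for all }q,\qquad\lambda_n\overset{*}{\rightharpoonup}\lambda\ \text{ in }L^\infty(0,T;L^2),
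\]
and the limit is a solution of \eqref{sys} with data $(S_0,\varphi_0)$.
\end{theorem}
\begin{proof}
In Steps 1--4 all functions are composed with $X_t^n$, so that $D_t$ becomes the time derivative, and we mostly omit the index $n$. Each cube $U$ carries the normalized Lebesgue measure, and $\mean u$, $u^\circ$ and $\|u\|_q$ refer to this measure. By Lemmas \ref{lem:flow} and \ref{lem:comm}, the time derivative $\dot R$ is a linear combination of operators $u\mapsto\sT_1(\partial_iv_l\,\sT_2u)$.

On a cube $U\subset\Omega$ define
\begin{equation}\label{Q}
\tilde Qu=\big(b\,R_U:(u^\circ N)\big)^\circ,\qquad Qu=\mean b\,R_U:\big(u\mean N\big).
\end{equation}
Both operators vanish on constants and have values of mean zero. The operator $Q$ is self-adjoint, because $R$ has a real symbol. Both have norm at most $\mu/\mu_{\Td}<1$ on $L^2(U)$ and are uniformly bounded on $L^4(U)$. By the Riesz--Thorin theorem we can fix $r\in(2,r_1)$ and $\kappa<1$ such that their norms on $L^2(U)$ and $L^r(U)$ are at most $\kappa$.

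The main point is to prove that for every $\delta>0$
\begin{equation}\label{claim}
\lim_{k\to\infty}\limsup_{n\to\infty}\Big|\bigcup\big\{U:\ \sup_{t\le T}\|S_n^\circ(t)\|_2>\delta\big\}\Big|=0 .
\end{equation}
We do so along a subsequence that is fixed in Step 1.

\textbf{Step 1: Selection of cubes.} We call the following functions \emph{error terms}:
\begin{itemize}
\item $S^\circ(0)$, $\varphi^\circ$, $(\pi')^\circ$ and $(V')^\circ$, with every integer exponent $q\ge2$;
\item $(\sT u)^\circ-\sT_Uu$, with every integer exponent $q\ge2$, for each of the finitely many multipliers $\sT$ and arguments $u$ that occur in $GS$, $R:S$, $R:F$ and $\dot R:S$;
\item $e=(R:(\lambda N)-\dot\pi')^\circ-R_U:(\lambda N)$, with the exponent $q=r$.
\end{itemize}
By Proposition \ref{prop:est} and Lemmas \ref{lem:flow} and \ref{lem:loc}, along a subsequence each error term $z$ satisfies
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\sum_{U\subset\Omega}|U|\int_0^T\|z\|_q^q\dd t=0 .
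\]

Suppose that \eqref{claim} fails for some $\delta$. The cubes meeting $\partial\Omega$ have vanishing total measure, and $S=0$ outside $\Omega$. By Chebyshev's inequality, applied to countably many quantities with summable exceptional measures, we find $k_j\ge j$, indices $n_j$ and cubes $U_j\subset\Omega$ with the following properties. Writing $\varepsilon=1/j$, we have on $U=U_j$
\begin{subequations}
\begin{gather}
\sup_{t\le T}\|S^\circ(t)\|_2>\delta,\label{bad}\\
\int_0^T\|z\|_q^q\dd t\le\varepsilon^{2q}\quad\text{for each error term }z\text{ and all }j\ge j_0(q),\label{small}\\
\int_0^T\|u\|_q^q\dd t\le C_q .\label{bounded}
\end{gather}
\end{subequations}
Here \eqref{bounded} holds for all $q$ if $u$ is one of $S(0)$, $S$, $\nabla v$, $\pi$, or one of the functions $\sT u$ above. It holds for $q=r$ if $u$ is one of $\lambda$, $\dot S$, $\dot\pi$, $\dot\pi'$ and $R:(\lambda N)$. From now on $j$ is large, and constants are independent of $j$. We set
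\[
\sigma(t)=\varepsilon+\sup_{s\le t}\|S^\circ(s)\|_2 .
\]
We shall show that $\sigma(T)\le C\varepsilon$, which contradicts \eqref{bad}.

\textbf{Step 2: Oscillation of the coefficients.} By \eqref{bounded}, the quantities $\sigma$, $\mean S$, $\mean\pi$ and $\int_0^T|\mean{\nabla v}|$ are uniformly bounded. From $\frac{\mathrm d}{\mathrm dt}|S|\le C|\nabla v|$ we obtain the pointwise estimate
\[
|S^\circ(t)|\le\min\{|S^\circ(t)|,C\}+|S^\circ(0)|+C\int_0^t|(\nabla v)^\circ| .
\]
Up to error terms, $(\nabla v)^\circ=G_US^\circ$. Hence $\|S^\circ(t)\|_q\le C\sigma(t)^{2/q}+C\int_0^t\|S^\circ\|_q$. Since $\sigma$ is nondecreasing, Gronwall's inequality gives
\begin{equation}\label{Sq}
\|S^\circ(t)\|_q\le C\sigma(t)^{2/q}\qquad\text{for all }q .
\end{equation}

Similarly, $\pi^\circ=R_U:S^\circ$ up to error terms. So for $q\in\{2,r\}$ the function $y=(\|\pi^\circ\|_q-C\|S^\circ\|_q)_+$ satisfies $\|y\|_{L^2(0,T)}\le C\varepsilon^2$. By \eqref{bounded}, $\|\dot y\|_{L^2(0,T)}\le C$, and therefore $\sup y\le C\varepsilon$. The functions $b$ and $N$ are bounded and Lipschitz in $(\varphi,\pi,S)$, and
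\[
|Y(\varphi,\pi)-Y(\mean\varphi,\mean\pi)|\le\mu|\pi^\circ|+C|\varphi^\circ| .
\]
It follows that, at every time,
\begin{equation}\label{coeff}
\|b^\circ\|_q+\|N^\circ\|_q\le C\sigma^{2/q}\ \text{ for all }q,\qquad\|g^\circ\|_q\le C\sigma^{2/q}\ \text{ for }q\in\{2,r\}.
\end{equation}

Call a function $u$ \emph{tame} if, for all $q$, the quantity $\|u\|_q+\sigma^{-2/q}\|u^\circ\|_q$ stays bounded in every $L^s(0,T)$, $s<\infty$, as $j\to\infty$. Sums and Lipschitz functions of tame functions are tame. So are products, because
\[
\tfrac12\|(uw)^\circ\|_q\le|\mean u|\|w^\circ\|_q+|\mean w|\|u^\circ\|_q+\|u^\circ\|_{2q}\|w^\circ\|_{2q} .
\]
If $u$ is tame and $(\sT,u)$ is one of the pairs in Step 1, then $\sT u$ is tame by \eqref{small} and \eqref{bounded}, since $\sT_Uu=\sT_Uu^\circ$. Starting from \eqref{Sq} and \eqref{coeff}, we conclude that $\varphi$, $S$, $b$, $N$, $\nabla v$, $F$ and
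\[
L:=b\,(R:F+\dot R:S)-N:F
\]
are tame.

\textbf{Step 3: The hypotheses of Lemma \ref{lem:key}.} Below, $\omega\ge1$ is a function of time that is bounded in $L^1(0,T)$ uniformly in $j$, and which we enlarge finitely many times. It does not depend on the interval $I=[t_0,t_1]\subset[0,T]$. On this interval we use the constant $\sigma=\sigma(t_1)$. Note that $\frac12=\frac1r+\frac\vartheta2$.

Differentiating $\pi=R:S+\pi'$ and using \eqref{flowrule}, we get
\[
\dot g=b\dot\pi-N:\dot S=\lambda-b\big(R:(\lambda N)-\dot\pi'\big)+L .
\]
Since $R_U:(\lambda N)=R_U:(\lambda^\circ N)+\mean\lambda R_U:N^\circ$, this gives \eqref{H2} with
\[
h=L^\circ-\mean{R:(\lambda N)-\dot\pi'}\,b^\circ-\mean\lambda(b\,R_U:N^\circ)^\circ-(be)^\circ .
\]
The bounds \eqref{H3} follow from Step 2, \eqref{small} and \eqref{bounded}. By \eqref{Q}, H\"older's inequality and \eqref{coeff},
\[
\|(Q-\tilde Q)u\|_2\le C\big(\|b^\circ\|_{2/\vartheta}+\|N^\circ\|_{2/\vartheta}\big)\|u\|_r\le C\sigma^\vartheta\|u\|_r .
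\]

It remains to estimate $\dot Q$. The derivatives of $\mean b$ and $\mean N$ are bounded by $C\mean{|\dot\pi|+|\dot S|}\le\omega$. The operator $\dot R_U$ consists of terms $E_U\sT_1(\partial_iv_l\,\sT_2E_Uu)$. In each of them we split
\[
\partial_iv_l=1_U\mean{\partial_iv_l}+1_U(\partial_iv_l)^\circ+1_{\Td\setminus U}\partial_iv_l .
\]
For the last part we use Lemma \ref{lem:loc} with $2<s<s_1=r$ and the global bounds for $\nabla v$. This yields
\[
\|\dot R_Uu\|_2\le C|\mean{\nabla v}|\,\|u\|_2+C\big(\|(\nabla v)^\circ\|_{2/\vartheta}+2^{k_jd}e^{-\theta k_j^2}\big)\|u\|_r\le\omega\|u\|_* ,
\]
since $\nabla v$ is tame and $2^{k_jd}e^{-\theta k_j^2}\le C\varepsilon\le C\sigma^\vartheta$. Hence \eqref{H1} holds.

\textbf{Step 4: Proof of \eqref{claim}.} Let $\int_I\omega\le1$. By \eqref{flowrule},
\[
\dot S^\circ=F^\circ-\mean\lambda N^\circ-(\lambda^\circ N^\circ)^\circ-\lambda^\circ\mean N .
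\]
In $L^2(U)$, the first two terms are at most $C\omega\sigma$, and the third is at most $C\sigma^\vartheta\|\lambda^\circ\|_r$. Integration by parts bounds the time integral of the fourth by $C\sup_t\|\int_{t_0}^t\lambda^\circ\|_2$. By \eqref{coeff}, $\|g^\circ(t_0)\|_2\le C\sigma(t_0)$. Lemma \ref{lem:key} therefore gives
\[
\sigma(t_1)\le C_1\sigma(t_0)+C_1\sigma(t_1)\int_I\omega ,
\]
with $C_1\ge1$ independent of $j$ and $I$. We divide $[0,T]$ into intervals on which $\int\omega\le1/(2C_1)$. Their number can be bounded independently of $j$. Thus $\sigma(T)\le C\sigma(0)\le C\varepsilon$, and \eqref{claim} is proved.

\textbf{Step 5: Passage to the limit.} By \eqref{claim} and the $L^2$-bound for $S_n$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\sup_{t\le T}\|P_k(S_n\circ X_t^n)\|_{L^1(\Td)}=0 .
\]
The operator $\mathrm{Id}-P_k$ has finite rank, and the functions $S_n\circ X_t^n$ are uniformly Lipschitz in time with values in $L^2$. So they are precompact in $C([0,T];L^1)$.

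We now return to Eulerian variables. By Lemma \ref{lem:flow} and Proposition \ref{prop:est}, the values $S_n(t)$ lie in a compact subset of $L^q$ for all $q$. So do the values $\varphi_n(t)=\varphi_n(0)\circ(X_t^n)^{-1}$. The derivatives $\partial_tS_n$ and $\partial_t\varphi_n$ are bounded in $L^\infty(0,T;W^{-1,2}(\Td))$. Hence a subsequence of $(S_n,\varphi_n)$ converges in $C([0,T];L^q)$ for all $q$. By \eqref{mom-alpha}, the same holds for $(\nabla v_n,p_n)$. We may also assume that $\lambda_n$ converges weakly$^*$.

The functions $F$, $N$ and $g$ from \eqref{abbr} now converge strongly in $L^2$. Thus all relations in \eqref{flowrule} pass to the limit, and so do \eqref{mom-alpha}, \eqref{sys:phase} and the initial conditions.
\end{proof}

\begin{theorem}[Global existence below the critical friction coefficient]\label{thm:exist}
Let $\mu<\mu_\Omega$. For every $T>0$ and all admissible data $(S_0,\varphi_0)$, system \eqref{sys} has a solution in the sense of Definition \ref{def:sol}. If $f$ and $p_*$ are given for all $t\ge0$, there is a solution on $[0,\infty)$.
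\end{theorem}
\begin{proof}
We first adapt the data to $\alpha\in[0,1]$. Consider the map on $L^2(\Omega;\Dev)$ that sends $Z$ to the pointwise projection of $S_0$ onto the centered ball of radius
\[
Y\big(\varphi_0,\mathcal P(J_\alpha Z+\Phi(0))+p_*(0)\big).
\]
By Lemma \ref{lem:pressure} it is a contraction with constant $\mu/\mu_\Omega$. Its fixed point $S_0^\alpha$ satisfies $|S_0^\alpha|\le|S_0|$, and $(S^\alpha_0,\varphi_0)$ is admissible for the parameter $\alpha$. Since $S_0^0=S_0$, we have $\|S_0^\alpha-S_0\|_{L^2}\le C\|J_\alpha S_0-S_0\|_{L^2}$. Hence $S_0^\alpha\to S_0$ in $L^q$ for all $q$. Theorems \ref{thm:reg} and \ref{thm:compact} now yield a solution on $[0,T]$. The last assertion follows by concatenation; see Remark \ref{rem:energy}.
\end{proof}

\section{Nonexistence above the critical friction coefficient}\label{sec:non}
Above the critical value, plastic flow in a layer can lower the pressure so much that the yield stress falls as fast as the stress. The layer then cannot respond to a decrease of the confining pressure.

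\begin{theorem}[Optimality]\label{thm:non}
Let $\Omega=\Td$ and $\mu>\mu_{\Td}$. Let $a=0$, $f=0$ and $p_*=-t$, and assume that
\[
Y(1,0)=1,\qquad\partial_pY(1,0)=\mu,\qquad Y(-1,0)>1 .
\]
Then there are admissible data for which \eqref{sys} has no solution in the sense of Definition \ref{def:sol}, for any $T>0$.
\end{theorem}
\begin{proof}
Let $\kappa=\mu/\mu_{\Td}>1$ and $\theta=1-1/\kappa$, and let $\chi$ be the indicator function of the layer $\{0<x_1<\theta\}$. We take
\[
\varphi_0=2\chi-1,\qquad S_0=\mu_{\Td}\big(e_1\otimes e_1-\tfrac1d\mathbb I\big).
\]
Then $|S_0|=1$ and $p_0=0$, so these data are admissible.

Suppose that a solution exists, and put $Z=S-S_0$. Since $D_tZ\in L^\infty(0,T;L^2)$ and $S_0$ is constant,
\begin{equation}\label{Ot}
\|Z(t)\|_{L^2}+\|p(t)\|_{L^2}+\|\nabla v(t)\|_{L^2}+\|F(t)\|_{L^1}\le Ct .
\end{equation}
The indicator function $\chi_t$ of $\{\varphi(t)=1\}$ has integral $\theta$ and tends to $\chi$ in $L^2$ as $t\to0$. On this set, \eqref{sys:yield} gives
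\[
1+Z:S_0\le|S|\le1+\mu(p-t)+C(p-t)^2 .
\]
We integrate this inequality and use \eqref{Ot} to replace $\chi_t$ by $\chi$. The result is
\begin{equation}\label{layer}
\int_{\Td}\chi\,(Z:S_0-\mu p)\dd x\le-\mu\theta t+o(t).
\end{equation}
Now $p=\mathcal R:Z$, $\mathcal R\chi=(\chi-\theta)e_1\otimes e_1$ and $\mu Z_{11}=\kappa Z:S_0$. So the left-hand side of \eqref{layer} equals
\[
\int_{\Td}\big(\chi-\kappa(\chi-\theta)\big)Z:S_0\dd x=(\kappa-1)\int_{\Td}(1-\chi_t)Z:S_0\dd x+o(t).
\]
For small $t$, plastic flow in the phase $\{\varphi=-1\}$ requires $|Z|+|p|\ge c>0$. By \eqref{Ot} it takes place on a set of measure at most $Ct^2$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int_{\Td}(1-\chi_t)Z\dd x\Big|\le\int_{\Td}(1-\chi_t)(|F|+\lambda)\dd x\le Ct .
\]
The left-hand side of \eqref{layer} is therefore $o(t)$, which is a contradiction.
\end{proof}

\end{document}
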